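\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,eqsecnum]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,mathrsfs,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lu}{\mathscr L_u}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Parity-violating scalar-tensor theory at arbitrary derivative grade:\\ complete basis and degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the parity-violating polynomial Lagrangians of generally covariant scalar-tensor (GST) theory and spatially covariant gravity (SCG) at every derivative grade $d$. We prove that, modulo integrations by parts, each Lagrangian has a unique expansion in a basis of monomials with arbitrary coefficient functions, and we obtain a closed generating function for the size of this basis. For $d=3,4,5,6$ there are $1,13,95,581$ linearly independent monomials and $1,7,48,253$ basis elements. The Lagrangians without higher time derivatives contain $1,5,28,121$ free coefficient functions. The first two entries of each sequence agree with the known classification, and we list the $48$ monomials at $d=5$. At no grade is there a further identity between actions, apart from the addition of the Pontryagin density with a constant coefficient. We also give a necessary and sufficient condition on the field equations for the higher time derivatives to be removable. An interaction that satisfies it can be added to any SCG theory without higher time derivatives and leaves at most three degrees of freedom (DOFs). For every interaction with analytic coefficients that violates it, we construct such a theory in which the interaction gives more than three DOFs around an exact solution.
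\end{abstract}

\maketitle

\section{Introduction}

Higher derivatives in a scalar-tensor action usually bring additional degrees of freedom (DOFs). They can be avoided by requiring second-order field equations \cite{Horndeski}, by making the Lagrangian degenerate \cite{LangloisNoui}, or, when the scalar gradient is timelike, by requiring degeneracy only in unitary gauge \cite{DeFelice}. A systematic use of any of these conditions starts from a list of independent interactions.

In unitary gauge a generally covariant scalar-tensor (GST) theory becomes a theory of spatially covariant gravity (SCG) \cite{Gao2014a,GaoHu}. If its Lagrangian contains no time derivative of the lapse or of the extrinsic curvature, it has at most three DOFs \cite{Gao2014b,GaoYao2}. Otherwise additional conditions are needed \cite{GaoYao1}. Recent theories with third and higher derivatives of the scalar field were built in this way \cite{Michiwaki,Gorji}. In both descriptions, monomials are ordered by a grade $d$, which counts derivatives in unitary gauge \cite{Gao2020}.

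The parity-violating (PV) sector contains Chern--Simons gravity \cite{JackiwPi} and its chiral scalar-tensor extensions \cite{Crisostomi}, and it makes gravitational waves birefringent \cite{GaoHong}. It has been studied one grade at a time. Hu and Gao enumerated the monomials with $d\le4$ \cite{HuGao}, and Song and Gao extended the SCG construction to $d=5$ \cite{SongGao}. The work closest to ours is that of Zhang, Hu and Gao \cite{ZHG}. They found one monomial at $d=3$ and thirteen at $d=4$, and showed that seven of the thirteen remain independent under integrations by parts with arbitrary coefficient functions. Five of the seven have no higher time derivatives. They also showed that the other two, added to the Einstein--Hilbert term with a potential, give four or six DOFs. Their proof of independence lists all possible currents, and their constraint analysis treats each interaction separately. Both steps have to be redone at each new grade.

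In this work we treat all grades at once. First, we prove a normal form for every PV polynomial Lagrangian and count its terms by Eq.~\eqref{Nseries}. We also find all PV Lagrangians with identically vanishing field equations. Second, we count the Lagrangians without higher time derivatives and determine all relations among them. Third, we characterize these Lagrangians by their field equations, and show that they are the only PV interactions that never add a mode to an SCG theory without higher time derivatives.

Several of our tools are known. The counting of operators by Hilbert series, with integrations by parts treated as a cohomology problem, is developed in Refs.~\cite{HLMM1,HLMM2} and applied to Lorentz-invariant gravity in Ref.~\cite{RSW}. Reducing a question about covariant divergences to the linearized theory is the method of the covariant Poincar\'e lemma \cite{Gilkey,BDK,BBH}. We prove the version needed here, in which there is a preferred foliation, the coefficients are arbitrary functions, and the field equations are not used.

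Sec.~\ref{sec:basis} derives the basis at arbitrary grade, and Sec.~\ref{sec:five} applies it to $d=5$ and $d=6$. Sec.~\ref{sec:dof} studies the interactions with higher time derivatives. We conclude in Sec.~\ref{sec:conclusion}. The longer proofs are in the appendices.

Notations: We follow the conventions of Ref.~\cite{ZHG}. Thus $\phi_a=\nabla_a\phi$, $X=-\frac12\phi_a\phi^a>0$, $\sigma=\sqrt{2X}$ and $u_a=-\phi_a/\sigma$. In unitary gauge $t=\phi$ and $N=1/\sigma$. The spatial metric is $h_{ij}$, with derivative $\D_i$, volume form $\epsilon_{ijk}$ and Ricci tensor ${}^3R_{ij}$. With $\Lu$ the projected Lie derivative, $K_{ij}=\frac12\Lu h_{ij}$, $a_i=\D_i\ln N$, $F=\Lu\ln N$ and $L_{ij}=\Lu K_{ij}$.

\section{Complete basis of parity-violating polynomials}
\label{sec:basis}

\subsection{Linear space of GST and SCG polynomials}

The SCG building blocks are $a_i$, ${}^3R_{ij}$, $F$, $K_{ij}$ and all their derivatives. We give each a bigrade $(m,k)$, equal to $(0,1)$, $(0,2)$, $(1,0)$ and $(1,0)$ for these four tensors. The derivative $\Lu$ raises $m$ by one, $\D_i$ raises $k$ by one, and $d=m+k$. A polynomial Lagrangian is a finite sum of complete contractions of building blocks, with coefficients $f(t,N)$ that are smooth for $N>0$. The building blocks in a monomial are called its factors. Polynomial tensors are defined likewise, with free indices that may be carried by $u^a$. We write $\mathcal L\simeq\mathcal L'$ if the difference is the divergence of a polynomial current. The number of indices on the factors of a monomial equals $k$ modulo two. Hence a scalar is PV exactly when $k$ is odd.

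The GST building blocks are $\sigma^{-1}\nabla^r\phi$ with $r\ge2$, of grade $r-1$, and $\nabla^rR_{abcd}$, of grade $r+2$. They are contracted with $g_{ab}$, $\varepsilon_{abcd}$ and $u_a$. The decomposition
\begin{equation}
\nabla_a\nabla_b\phi=\sigma(-K_{ab}+u_aa_b+u_ba_a-Fu_au_b),
\label{dictionary}
\end{equation}
the Gauss--Codazzi--Ricci relations and their derivatives express each block of one description as a polynomial of the same grade in the blocks of the other \cite{GaoHu}. The two spaces of polynomials therefore coincide. So do their subspaces spanned by monomials with at least $n$ factors.

To find independent generators, put $N=e^\nu$, $h_{ij}=\delta_{ij}+\gamma_{ij}$ and $N^i=\beta^i$. Let $W=W_N\oplus W_h$, where $W_N$ is spanned by the derivatives of $\nu$ of order at least one, and $W_h$ consists of the linear expressions in $\gamma_{ij}$, $\beta_i$ and their derivatives that are invariant under
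\begin{equation}
\delta\gamma_{ij}=2\partial_{(i}\xi_{j)},\qquad \delta\beta_i=\partial_0\xi_i .
\label{gauge}
\end{equation}
The linearization of every building block lies in $W$.

Near a given point, choose zero shift and use Riemann normal coordinates on the slice through that point. The Taylor coefficients of $\nu$ and $\gamma_{ij}$ are then arbitrary, except that $\gamma_{ij}x^j=0$ on this slice. At the linear level this fixes the gauge up to rigid motions, so the free Taylor coefficients of positive order form a basis of $W$. At the nonlinear level, each building block equals its linearization plus products of lower Taylor coefficients, with a factor $N^{-1}$ for each time derivative. Conversely, the normal-coordinate expansion and the definitions of $a_i$, $F$ and $K_{ij}$ express each Taylor coefficient as a polynomial in building blocks. The algebra generated by the components of the building blocks is therefore the free algebra $\Sym W$. This description includes all Bianchi, commutator and dimension-dependent identities.

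Let $V$ be the vector representation of $SO(3)$. Let $\mathsf B=\Sym^2V$ be the representation of $K_{ij}$, and $\mathsf A=\mathbb R\oplus\mathsf B$ that of $(F,K_{ij})$. Counting the free Taylor coefficients gives
\begin{align}
W_{m,k}&=\mathsf A\otimes\Sym^kV\qquad(m\ge1),\notag\\
W_{0,k}&=\mathsf A\otimes\Sym^kV-V\otimes\Sym^{k+1}V\qquad(k\ge1),
\end{align}
where the subtracted term is the normal-coordinate condition. For a rotation with eigenvalues $z,1,z^{-1}$, define
\begin{equation}
v=z+1+z^{-1},\qquad \Delta=(1-s)(1-sz)(1-sz^{-1}).
\end{equation}
With the weight $\tau^ms^k$, the characters of $W$ and $\Sym W$ are
\begin{equation}
w=\frac{v^2-v+1}{(1-\tau)\Delta}-\frac vs\left(\frac1\Delta-1\right)+v-1,\qquad
Z=\exp\sum_{r\ge1}\frac{w(\tau^r,s^r,z^r)}{r}.
\label{characters}
\end{equation}
Complete contractions are the $SO(3)$ singlets, which are extracted by
\begin{equation}
\langle f\rangle=\oint_{|z|=1}\frac{\dd z}{2\pi iz}\,(1-z)f(z).
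\end{equation}
The number $\NN^{\rm alg}_{m,k}$ of linearly independent monomials is thus given by
\begin{equation}
\sum_{m,k}\NN^{\rm alg}_{m,k}\tau^ms^k=\langle Z\rangle .
\label{algseries}
\end{equation}

\subsection{Integration-by-parts reduction}
\label{subsec:ibp}

Given a nonzero polynomial tensor, keep its terms of highest grade, and among them those with the fewest factors. Replace each factor by its linearization. We call the result the \emph{leading part}. It is a tensor with components in some $\Sym^nW$ and with coefficients depending on $(t,N)$.

The flat derivatives $\partial_\mu=(\partial_0,\partial_i)$ act on $\Sym W$ by the Leibniz rule. By definition they do not act on the coefficients. A covariant derivative differs from the flat one by commutators, by derivatives of $u_a$ and $h_{ab}$, and by
\begin{equation}
\nabla_af=Nf_N(a_a-Fu_a)-N^{-1}f_t\,u_a .
\end{equation}
The last term fails to raise the grade, and all other corrections add a factor. Consequently, \emph{the leading part of a divergence is the flat divergence of the leading part, whenever the latter is nonzero.}

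Let $H_0$ be the space of PV scalars in $\Sym W$ modulo flat divergences of currents in $\Sym W$. It is graded by $m$, $k$ and the number $n$ of factors. Appendix~\ref{app:koszul} proves three properties of the flat problem.
\begin{enumerate}
\item[(P1)] A PV current with zero flat divergence is the flat divergence of an antisymmetric tensor with components in $\Sym W$.
\item[(P2)] For odd $k$, the dimension of $H_0$ in bigrade $(m,k)$ is
\begin{equation}
\NN_{m,k}=\text{coefficient of }\tau^ms^k\text{ in }\big\langle(1-\tau)\,\Delta\,Z\big\rangle .
\label{Nseries}
\end{equation}
\item[(P3)] A PV scalar of bigrade $(m,k)\ne(1,3)$ is zero in $H_0$ if its flat Euler derivatives with respect to $\nu$, $\gamma_{ij}$ and $\beta_i$ vanish.
\end{enumerate}

Choose monomials $\mathcal O_A$ whose leading parts form a basis of $H_0$. They may all be SCG monomials or all be GST monomials, since either kind spans the leading parts of given $d$ and $n$.

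We first show completeness. The leading part of a PV Lagrangian is a combination of the leading parts of the $\mathcal O_A$ plus a flat divergence, with smooth coefficients. Subtract the corresponding combination of the $\mathcal O_A$ and the corresponding covariant divergence. The remainder has a lower grade, or the same grade and more factors. Since $n\le d$, the process ends.

For independence, suppose that $\sum_Ac_A\mathcal O_A=\nabla_aJ^a$ with some $c_A\ne0$. We may take $J^a$ to be PV. If its leading part has zero flat divergence, (P1) allows us to cancel that part by subtracting $\nabla_bB^{ab}$ with $B^{ab}$ antisymmetric. This does not change $\nabla_aJ^a$. After finitely many steps, either $J^a=0$ or the leading part of $\nabla_aJ^a$ is a flat divergence. Both are impossible, because the leading part of $\sum_Ac_A\mathcal O_A$ is nonzero in $H_0$.

To summarize, \emph{every PV polynomial Lagrangian of grade at most $d$ can be written as
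\begin{equation}
\mathcal L_{\rm PV}=\sum_Ac_A(\phi,X)\,\mathcal O_A+\nabla_aJ^a
\label{normalform}
\end{equation}
with uniquely determined functions $c_A$. The sum has $\sum_{k\ \mathrm{odd}}\NN_{d'-k,k}$ terms of each grade $d'\le d$.}

Property (P3) also settles the case of currents that are not tensors. We show in Appendix~\ref{app:null} that \emph{a PV polynomial Lagrangian has identically vanishing field equations if and only if it is equivalent to a constant multiple of the Pontryagin density.} This exception was noted at $d=4$ in Ref.~\cite{ZHG}, and there is no other at any grade.

\subsection{Explicit representatives}
\label{subsec:reps}

Write $W=W_0\oplus W_+$, where $W_0$ has $m=0$ and $W_+$ consists of all derivatives of $Y=(F,K_{ij})$. A product of $r\ge1$ factors from $W_+$ corresponds to a permutation-invariant polynomial in their four-momenta, with values in $\mathsf A^{\otimes r}$. Let $\Pi$ be the space of such polynomials that depend only on differences of momenta. Expanding in powers of the total momentum gives
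\begin{equation}
\bigoplus_{r\ge1}\Sym^rW_+=\mathbb R[\partial_\mu]\otimes\Pi .
\label{primary}
\end{equation}

A total derivative of the product can be moved onto the factors from $W_0$. For a spatial derivative, this lowers the number of derivatives acting on the $Y$'s. For a time derivative, it raises $r$, which cannot exceed $m$. The singlets of $\Sym W_0\otimes\Pi$ therefore span $H_0$ for $m\ge1$. Their generating function is $\langle(1-\tau)\Delta(Z-Z|_{\tau=0})\rangle$, which agrees with Eq.~\eqref{Nseries} for $m\ge2$. Hence
\begin{equation}
H_0\cong(\Sym W_0\otimes\Pi)^{SO(3)}\qquad(m\ge2).
\label{explicit}
\end{equation}
For $m=1$, these singlets have the form $F\Phi+K^{ij}T_{ij}$ with $\Phi$ and $T_{ij}$ in $\Sym W_0$. They obey $\NN_{0,k}$ relations, namely the time derivatives of the basis elements with $m=0$.

Define the \emph{symbol} of a monomial by symmetrizing its leading part over the $Y$'s and setting their total four-momentum to zero. The reduction above is triangular. Thus, for $m\ge2$, any $\NN_{m,k}$ monomials with independent symbols form a basis.

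\subsection{The subsets without higher time derivatives}
\label{subsec:safe}

A Lagrangian has no higher time derivatives if it is built from $t$, $N$, $a_i$, ${}^3R_{ij}$, $K_{ij}$ and their spatial derivatives. The leading parts of such polynomials lie in $\Sym W_0\otimes\Sym W_K$, where $W_K=\mathbb R[\partial_i]\otimes\mathsf B$. The character $Z'$ of this algebra follows from Eq.~\eqref{characters} on replacing $w$ by
\begin{equation}
w'=w|_{\tau=0}+\frac{\tau(v^2-v)}{\Delta}.
\end{equation}
Properties (P1) and (P2) hold in this algebra for spatial divergences, without the factor $1-\tau$ (Appendix~\ref{app:koszul}). The argument of Sec.~\ref{subsec:ibp} then gives a unique normal form modulo $N^{-1}\D_i(NJ^i)$. For odd $k$, its number of coefficient functions is
\begin{equation}
\NN'_{m,k}=\text{coefficient of }\tau^ms^k\text{ in }\langle\Delta\,Z'\rangle .
\label{safeseries}
\end{equation}

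General currents give only one further family of relations (Appendix~\ref{app:relations}),
\begin{equation}
\nabla_a\big[g(t)\,u^aI\big]\simeq0,
\label{trelation}
\end{equation}
where $I$ is a PV scalar built from $h_{ij}$ alone. These relations involve functions of $t$ only, so they do not reduce the number of free functions of $(t,N)$. The first one occurs at $d=6$, with $I={}^3R^{ij}C_{ij}$ and $C_{ij}$ the Cotton tensor.

\section{The grades $d=5$ and $d=6$}
\label{sec:five}

Table~\ref{tab:counts} gives the coefficients of the three series through $d=6$. They are evaluated in Appendix~\ref{app:counts}. The entries with $d\le4$ reproduce Ref.~\cite{ZHG}.

\begin{table}[h]
\caption{Numbers of PV monomials that are linearly independent ($\NN^{\rm alg}$), independent under integrations by parts ($\NN$), and needed for the Lagrangians without higher time derivatives ($\NN'$). The omitted bigrades with $d\le6$ contain no PV scalar.}
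\label{tab:counts}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|c|ccc|cccc|cccc}
\toprule
&$d=3$&\multicolumn{3}{c|}{$d=4$}&\multicolumn{4}{c|}{$d=5$}&\multicolumn{4}{c}{$d=6$}\\
$(m,k)$&$(2,1)$&$(3,1)$&$(1,3)$&total&$(4,1)$&$(2,3)$&$(0,5)$&total&$(5,1)$&$(3,3)$&$(1,5)$&total\\
\midrule
$\NN^{\rm alg}$&1&6&7&13&26&65&4&95&90&369&122&581\\
$\NN$&1&4&3&7&17&29&2&48&53&158&42&253\\
$\NN'$&1&2&3&5&4&22&2&28&6&75&40&121\\
\bottomrule
\end{tabular}
\end{table}

To write the $d=5$ basis, we denote symmetric tensors by bold letters, with $\bm R=({}^3R_{ij})$, and keep $K=\tr\bm K$. Define
\begin{equation}
\begin{gathered}
\bm S\cdot\bm T=S^{ij}T_{ij},\qquad
[\bm S,\bm T]^i=\epsilon^{ijk}S_j{}^lT_{kl},\qquad
\{\bm S,\bm T\}=\epsilon^{ijk}S_i{}^lT_j{}^m\D_lK_{km},\\
(\curl\bm S)_{ij}=\epsilon_{kl(i}\D^kS^l{}_{j)},\qquad
(a\times\bm S)_{ij}=\epsilon_{kl(i}a^kS^l{}_{j)},\\
\bm C=\curl\bm R,\qquad \chi=\bm K\cdot\curl\bm K,\qquad
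\mathcal P=\epsilon^{ijk}a_i\D_j\D^lK_{kl}.
\end{gathered}
\end{equation}
The $48$ monomials are listed in Table~\ref{tab:five}, and Appendix~\ref{app:five} proves that they form a basis. Their GST forms follow from Eq.~\eqref{dictionary} and the Gauss--Codazzi--Ricci relations. The $28$ monomials in the middle column match $\NN'$ in each bigrade, so they also form a basis for the subset of Sec.~\ref{subsec:safe}. We have not been able to compare this list with that of Ref.~\cite{SongGao}, and we claim no priority for the individual monomials.

\begin{table}[h]
\caption{A basis at $d=5$. The tensor $\bm T$ runs over $\bm C$, $a\times\bm R$ and $a\times(\D a)$. The tensor $S_{ij}$ runs over $a_ia_j$, $\D_ia_j$ and ${}^3R_{ij}$. The matrix square of $\bm K$ is $\bm K^2$.}
\label{tab:five}
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{cc|l|l}
\toprule
Row&$(m,k)$&Without higher time derivatives&With higher time derivatives\\
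\midrule
1&$(0,5)$&$\bm R\cdot\bm C$,\quad $a^ia^jC_{ij}$&\\
\midrule
2&$(2,3)$&$\bm T\cdot\bm K^2$,\quad $K\,\bm T\cdot\bm K$&$F\,\bm T\cdot\bm K$\\
3&&$(\tr\bm S)\chi$,\quad $K\,\bm S\cdot\curl\bm K$,\quad $\{\bm S,\bm K\}$,\quad $\{\bm K,\bm S\}$&$F\,\bm S\cdot\curl\bm K$\\
4&&$\epsilon^{ijk}a_iK_k{}^m\D_j\D^lK_{lm}$,\quad $K\mathcal P$&$F\mathcal P$\\
5&&$\bm K\cdot\curl\D^2\bm K$,\quad $\epsilon^{ijk}(\D^lK_{il})\D_j\D^mK_{km}$&\\
\midrule
6&$(4,1)$&$K^2\chi$,\quad $(\bm K\cdot\bm K)\chi$,\quad $K\,\bm K^2\cdot\curl\bm K$,&$F^2\chi$,\quad $FK\chi$,\quad $F\,\bm K^2\cdot\curl\bm K$\\
&&$\epsilon^{ijk}K_i{}^l(\bm K^2)_j{}^m\D_kK_{lm}$&\\
7&&&$Ka_i[\bm K,\bm L]^i$,\quad $Fa_i[\bm K,\bm L]^i$,\quad $a_i[\bm K^2,\bm L]^i$\\
8&&&$K\,\bm L\cdot\curl\bm K$,\quad $F\,\bm L\cdot\curl\bm K$,\quad $(\tr\bm L)\chi$,\\
&&&$(\Lu F)\chi$,\quad $\{\bm K,\bm L\}$,\quad $\{\bm L,\bm K\}$\\
9&&&$\bm L\cdot\curl\bm L$\\
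\bottomrule
\end{tabular}
\end{table}

\section{The higher-time-derivative interactions}
\label{sec:dof}

\subsection{Condition on the field equations}

Let $\mathcal U$ be a PV polynomial Lagrangian of any grade, with action $S_{\mathcal U}$. Set the shift to zero, and write $\varPhi^0=N$ and $\varPhi^1,\ldots,\varPhi^6$ for the components of $h_{ij}$. Linearizing the seven Euler derivatives $E_\alpha=\delta S_{\mathcal U}/\delta\varPhi^\alpha$ about an arbitrary configuration gives
\begin{equation}
\delta E_\alpha=M_{\alpha\beta}\,\delta\varPhi^\beta ,
\end{equation}
where $M$ is a formally self-adjoint matrix of differential operators. Let $\ord$ denote the order in $\partial_t$. Every action without higher time derivatives, polynomial or not, satisfies
\begin{equation}
\ord M_{\alpha\beta}\le\kappa_\alpha+\kappa_\beta,\qquad \kappa_0=0,\quad\kappa_1=\cdots=\kappa_6=1 .
\label{criterion}
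\end{equation}
This says that the lapse equation contains no time derivative other than $\dot h_{ij}$, and the metric equation none beyond $\dot N$ and $\ddot h_{ij}$.

Appendix~\ref{app:criterion} proves the converse. Thus \emph{$\mathcal U$ is equivalent to a polynomial Lagrangian without higher time derivatives if and only if Eq.~\eqref{criterion} holds on every configuration.} The equivalent Lagrangian can be chosen with no higher grade than $\mathcal U$. For $d\le5$, Eq.~\eqref{criterion} therefore holds exactly when $22$ of the $56$ functions in Eq.~\eqref{normalform} vanish. They multiply $F\chi$, $a_i[\bm K,\bm L]^i$ and the $20$ monomials in the last column of Table~\ref{tab:five}.

By a \emph{completion} of $\mathcal U$ we mean an SCG action without higher time derivatives that is added to $S_{\mathcal U}$. It need not be polynomial, and it need only be defined near the configuration under study. If Eq.~\eqref{criterion} holds, every completed theory has at most three DOFs by the Hamiltonian analysis of Refs.~\cite{Gao2014b,GaoYao2}. We now consider the case in which it fails.

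\subsection{Number of degrees of freedom}

In this subsection all coefficient functions and backgrounds are analytic. We count the DOFs of the theory linearized about a solution. As on a regular branch of the Dirac analysis, nonzero spatial differential operators are treated as invertible.

Precisely, let $\mathbb K$ be the skew field of fractions of the spatial differential operators with meromorphic coefficients near a point. The order and the adjoint extend to the skew field of fractions of $\mathbb K[\partial_t]$, and the adjoint preserves the order. For an invertible matrix $M$ over this field, let $\deg M$ be the sum of the orders of the pivots in Gaussian elimination. This is the degree of the Dieudonn\'e determinant, so it is independent of the elimination and additive under products \cite{Dieudonne}. If the entries lie in $\mathbb K[\partial_t]$, it equals the dimension over $\mathbb K$ of the cokernel \cite{Taelman}. It is thus the number of functions of space in the initial data of $M\,\delta\varPhi=0$.\footnote{For a related algebraic count of DOFs in linear gauge theories, see Ref.~\cite{Lyakhovich}.}

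The Noether identity of spatial diffeomorphisms makes the three linearized momentum constraints constant in time when $M\,\delta\varPhi=0$. They remove at most three functions from the initial data. The time-independent diffeomorphisms that preserve zero shift remove at most three more. Hence
\begin{equation}
\#_{\rm dof}\ge\tfrac12(\deg M-6),
\label{dofbound}
\end{equation}
where $M$ now belongs to the full action.

We construct the completion using curvature scalars as coordinates, following the idea of Ref.~\cite{Komar}. Let
\begin{equation}
y^I=\tr\bm R^I,\qquad I=1,2,3 .
\end{equation}
In an eigenframe of $\bm R$, the Jacobian $\det(\partial_ky^I)$ is proportional to the Vandermonde determinant of the eigenvalues times the determinant of the nine components $\D_k{}^3R_{ii}$ (no sum). These components are unconstrained, since the Bianchi identity can be solved for derivatives of off-diagonal components. The Jacobian is therefore not identically zero.

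Suppose that $\mathcal U$ violates Eq.~\eqref{criterion}. The offending coefficient of $M$ and the Jacobian are nonzero analytic functions of $t$ and of finitely many derivatives of the fields. There is thus an analytic metric with zero shift for which both are nonzero at some point. We take it as the background and denote background values by a bar.

For metrics near the background, $(t,y^I)$ are coordinates. Let $\hat g_{ab}(t,y)$ be the spacetime metric in these coordinates. Let $q_0=N$, and let $q_1,\ldots,q_6$ be the components of $2NK_{ij}$ in the coordinates $y^I$. All these quantities are scalars without higher time derivatives. Indeed, $\hat g_{ab}$ is determined by $N$, $\D_iy^I\D^iy^J$ and $\Lu y^I$, and $N\Lu y^I$ is linear in $NK_{ij}$ and its spatial derivatives.

Start from any analytic completion $S_0$ defined near the background, for example the Einstein--Hilbert action with a potential. Let $\bar E^{ab}(t,y)$ be the Euler derivative of $S_0+S_{\mathcal U}$ on the background, in the coordinates $(t,y^I)$. For constants $\mu_\alpha$, define
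\begin{equation}
S_1=\int\dd t\,\dd^3y\left[-\bar E^{ab}(t,y)\,\hat g_{ab}
+\frac12\sum_{\alpha=0}^6\mu_\alpha\big(q_\alpha-\bar q_\alpha(t,y)\big)^2\right].
\label{completion}
\end{equation}
Since $\dd^3y=\sqrt h\,|\epsilon^{ijk}\D_iy^1\D_jy^2\D_ky^3|\,\dd^3x$, the sum $S_0+S_1$ is again a completion. By spatial covariance, $S_0+S_{\mathcal U}$ can be evaluated on $\hat g_{ab}$, so its first variation on the background is $\int\bar E^{ab}\delta\hat g_{ab}$. The first term of Eq.~\eqref{completion} cancels this variation. The background is therefore an exact local solution of $S_0+S_1+S_{\mathcal U}$.

At fixed $y^I$ and zero shift, write $|\det\partial_k\bar y^I|^{1/2}\delta q=\ell\,\delta\varPhi$. The variation $\delta y^I$ contains only $\delta h_{ij}$ and its spatial derivatives, so
\begin{equation}
\ell=\begin{pmatrix}e_0&*\\0&e\,\partial_t+*\end{pmatrix}.
\end{equation}
Here $e_0$ is a nonzero function, $e$ is an invertible $6\times6$ matrix of functions, and each $*$ has order at most zero. In particular, $\deg\ell=\deg\ell^\dagger=6$ and $\ord\ell_{\alpha\beta}\le\kappa_\beta$. The linearized operator of the full action is
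\begin{equation}
M=M|_{\mu=0}+\ell^\dagger\mu\,\ell=\ell^\dagger(G+\mu)\,\ell,\qquad \mu=\operatorname{diag}(\mu_0,\ldots,\mu_6),
\end{equation}
where $G$ is self-adjoint and independent of $\mu$. Some entry of $G$ has positive order. Otherwise $M|_{\mu=0}$ would obey Eq.~\eqref{criterion}, and so would the operator of $S_{\mathcal U}$, because the completion obeys it.

We now eliminate along the diagonal of $G+\mu$. Each pivot has the form $x+\mu_\alpha$, where $x$ depends only on the constants used earlier. Its order is nonnegative for all but at most one value of $\mu_\alpha$, since two such expressions differ by a nonzero constant. We avoid these values.

If a diagonal entry of $G$ has positive order, we take it first and obtain a pivot of positive order. Otherwise choose $\alpha\ne\beta$ with $\ord G_{\alpha\beta}=r>0$. The first pivot $G_{\alpha\alpha}+\mu_\alpha$ has order zero, and the second,
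\begin{equation}
G_{\beta\beta}+\mu_\beta-G_{\alpha\beta}^\dagger(G_{\alpha\alpha}+\mu_\alpha)^{-1}G_{\alpha\beta},
\end{equation}
has order $2r$. In both cases $G+\mu$ is invertible and has positive degree. Thus $\deg M\ge13$, and Eq.~\eqref{dofbound} gives
\begin{equation}
\#_{\rm dof}>3 .
\end{equation}

To summarize, \emph{a PV polynomial interaction with analytic coefficients is either equivalent to one without higher time derivatives, or has a completion with more than three DOFs around an exact solution.} The constants $\mu_\alpha$ can be arbitrarily small. If the chosen background already solves the equations of $S_0+S_{\mathcal U}$, then $\bar E^{ab}=0$, and an arbitrarily small change of $S_0$ suffices.

\section{Conclusion}
\label{sec:conclusion}

We have extended the classification of PV scalar-tensor Lagrangians in Ref.~\cite{ZHG} from $d\le4$ to every grade. The normal form \eqref{normalform} is complete and unique for arbitrary coefficient functions, in both the GST and SCG descriptions. The three counts are given by Eqs.~\eqref{algseries}, \eqref{Nseries} and \eqref{safeseries}, and Table~\ref{tab:five} lists the basis at $d=5$. The constant Pontryagin term is the only further identity between actions.

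The Lagrangians without higher time derivatives are characterized by Eq.~\eqref{criterion}. For analytic coefficients, they form the largest class of PV polynomial interactions that have at most three DOFs with every completion. This class has $34$ free coefficient functions through $d=5$ and $155$ through $d=6$.

The last result concerns arbitrary completions, and the one in Eq.~\eqref{completion} is neither polynomial nor globally defined. The result does not give the exact number of modes for a fixed completion, which Ref.~\cite{ZHG} obtained for two interactions at $d=4$. Nor does it exclude degeneracies that rely on a specially tuned parity-even sector. Their classification remains open, and Eq.~\eqref{normalform} provides a nonredundant starting point for it.

\appendix

\section{Independence under integrations by parts}

\subsection{The flat problem}
\label{app:koszul}

For a space $\mathcal M$ on which the $\partial_\mu$ act, consider the Koszul complex
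\begin{equation}
C_j(\mathcal M)=\mathcal M\otimes\Lambda^j(\mathbb Re_0\oplus V),\qquad j=0,\ldots,4 .
\end{equation}
Its elements are antisymmetric tensors of rank $j$, and its differential $C_j\to C_{j-1}$ is the flat divergence. We give $e_0$ bigrade $(1,0)$ and the basis vectors $e_i$ of $V$ bigrade $(0,1)$, so that the differential preserves the bigrade. Let $H_j(\mathcal M)$ be the homology. The PV sector consists of the $SO(3)$ singlets with odd $k$. The space $H_0$ of the main text is this sector of $H_0(\Sym W)$.

Let $\mathcal F_N$, $\mathcal F_h$ and $\mathcal F_\xi$ be spanned by all derivatives, including the zeroth, of $\nu$, of $(\gamma_{ij},\beta_i)$ and of $\xi_i$, respectively. They are free $\mathbb R[\partial_\mu]$-modules. We assign bigrade $(0,0)$ to $\nu$ and $\gamma_{ij}$, $(1,-1)$ to $\beta_i$, and $(0,-1)$ to $\xi_i$. There are exact sequences
\begin{equation}
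0\to W_N\to\mathcal F_N\to\mathbb R\to0,\qquad
0\to W_h\to\mathcal F_h\to\mathcal F_\xi\to\mathcal K\to0,
\label{sequences}
\end{equation}
where $\mathcal F_h\to\mathcal F_\xi$ is the gauge variation \eqref{gauge}. Every second derivative of $\xi_i$ is a combination of derivatives of $\partial_{(i}\xi_{j)}$ and $\partial_0\xi_i$. The cokernel $\mathcal K$ is therefore spanned by the two vectors $\xi_i$ and $\omega^i=\epsilon^{ijk}\partial_j\xi_k$.

If $\mathcal F=\mathbb R[\partial_\mu]\otimes U$ is free, then $\mathcal F\otimes\mathcal M$, with the Leibniz action, is free on $U\otimes\mathcal M$. Indeed, total derivatives and derivatives of the first factor are related by a triangular change of basis. Hence
\begin{equation}
H_0(\mathcal F\otimes\mathcal M)=U\otimes\mathcal M,\qquad H_j(\mathcal F\otimes\mathcal M)=0\quad(j\ge1).
\label{free}
\end{equation}
Tensor Eq.~\eqref{sequences} with $\mathcal M$ and split the second sequence into two short ones. The long exact sequences give, for $j\ge1$,
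\begin{equation}
H_j(W_N\otimes\mathcal M)\cong H_{j+1}(\mathcal M),\qquad
H_j(W_h\otimes\mathcal M)\cong H_{j+2}(\mathcal K\otimes\mathcal M).
\label{shift}
\end{equation}
For $j=0$ the same isomorphisms hold with the left-hand sides replaced by the kernels of their maps to $H_0(\mathcal F_N\otimes\mathcal M)$ and $H_0(\mathcal F_h\otimes\mathcal M)$. By Eq.~\eqref{free}, these kernels do not change if $\mathcal M$ is enlarged in the target.

Put $\widetilde H_j=H_j$ for $j\ge1$. Let $\widetilde H_0\subset H_0$ consist of the classes that become divergences when currents need not be gauge invariant and may contain $\nu$ itself. Iterating Eq.~\eqref{shift} gives
\begin{equation}
\widetilde H_j\big(W_N^{\otimes a}\otimes W_h^{\otimes b}\big)\cong H_{j+a+2b}\big(\mathcal K^{\otimes b}\big),\qquad j+a+b\ge1 .
\label{master}
\end{equation}
This isomorphism respects rotations and the bigrade. The right-hand side vanishes if $j+a+2b>4$. The homology of $\Sym W$ is the sum over $a$ and $b$ of the permutation-invariant parts of the left-hand side. Three cases remain in the PV sector.

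For $b=0$, the right-hand side is $\Lambda^{j+a}(\mathbb Re_0\oplus V)$. It has one PV class for $j+a=3$, in bigrade $(0,3)$, and one for $j+a=4$, in bigrade $(1,3)$. Label the $a$ copies of $\nu$ by subscripts, and dualize the tensors to forms. The classes on the left are then
\begin{equation}
\dd t\wedge\dd\nu_1\wedge\cdots\wedge\dd\nu_a,\qquad \dd\nu_1\wedge\cdots\wedge\dd\nu_a .
\end{equation}
These forms are closed. They are not exact, because each factor already has the least possible number of derivatives. They are antisymmetric in the copies, so only $a=0,1$ contribute to $\Sym W$. This leaves $j=3,2$ in bigrade $(0,3)$ and $j=4,3$ in bigrade $(1,3)$.

For $b=1$, the PV chains of $\mathcal K$ are $\epsilon^{ijk}\xi_ie_j\wedge e_k$, $\omega^ie_i$, and their products with $e_0$. The differential maps the first to a nonzero multiple of the second, and likewise for the products. There is no PV homology.

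For $b=2$, necessarily $j=a=0$. The PV chains of rank four are $\xi^i\otimes\xi_i$ and $\omega^i\otimes\omega_i$ times $e_0\wedge e_1\wedge e_2\wedge e_3$. The first is not closed. The second has bigrade $(1,3)$.

No case contributes to $H_1$, which proves (P1). The classes with $j\ge2$ cancel in pairs in the Euler characteristic. The latter therefore equals $\dim H_0$ in each bigrade with odd $k$. The alternating sum of the characters of $\Lambda^j(\mathbb Re_0\oplus V)$ is $(1-\tau)\Delta$, which proves (P2).

A scalar of degree $n\ge1$ in the fields equals $1/n$ times the sum of the fields times their Euler derivatives, up to a divergence that need not be gauge invariant. If the Euler derivatives vanish, its class lies in $\widetilde H_0$. This space vanishes outside bigrade $(1,3)$, which proves (P3).

Finally, consider the spatial complex of $\Sym W_0\otimes\Sym^mW_K$ used in Sec.~\ref{subsec:safe}. For $m=0$ it is the $m=0$ part of the complex above. For $m\ge1$, the space $\Sym^mW_K$ is free over $\mathbb R[\partial_i]$, as in Eq.~\eqref{primary}. The spatial version of Eq.~\eqref{free} then shows that all homology with $j\ge1$ vanishes.

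\subsection{Lagrangians with vanishing field equations}
\label{app:null}

Take $\delta\ln N$, $\delta h_{ij}$ and $\delta N^i/N$ as the variations. The variation of a building block is its linearization applied to these, plus terms containing at least one building block. When derivatives are moved off the variations, the corrections to the flat rule again add a factor or lower the grade. Thus, if the leading part of a Lagrangian has grade $d$ and $n$ factors, the terms of grade $d$ with $n-1$ factors in its field equations are the flat Euler derivatives of the leading part.

Let $\mathcal L\ne0$ be in SCG normal form and have vanishing field equations. Different values of $k$ do not mix, so we fix $k$. By (P3), the leading part has bigrade $(1,3)$. Since $\NN_{0,3}=0$, Sec.~\ref{subsec:reps} gives
\begin{equation}
\mathcal L\simeq\bm K\cdot\bm T,\qquad \bm T=c_1\bm C+c_2\,a\times\bm R+c_3\,a\times(\D a).
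\end{equation}
At zero shift the action is $\frac12\int\sqrt h\,T^{ij}\dot h_{ij}$. Its lapse variation vanishes for all $\dot h_{ij}$ only if $\bm T$ is independent of $N$. Hence $c_2=c_3=0$ and $c_1=c_1(t)$. On static metrics, the metric equation then gives $\dot c_1=0$. Conversely, the Pontryagin density is equivalent to a nonzero constant times $\bm K\cdot\bm C$ \cite{ZHG}, and its field equations vanish.

\section{Evaluation of the series and the basis at $d=5$}

\subsection{Spin decompositions}
\label{app:counts}

We record a representation by its multiplicities of spins $(0,1,2,3)$, and write a superscript $(j)$ for a single multiplicity. The number of singlets in a tensor product is the scalar product $\langle\cdot,\cdot\rangle$ of the multiplicities. In every product below one factor has no spin above three.

Let $\mathsf R_k$ and $\mathsf T_m$ be the parts of $\Sym W$ of bigrades $(0,k)$ and $(m,0)$. The Clebsch--Gordan rule gives
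\begin{equation}
\begin{gathered}
\mathsf R_1=(0,1,0,0),\quad\mathsf R_2=(3,0,3,0),\quad\mathsf R_3=(0,7,3,5),\quad
\mathsf R_4=(15,6,22,7),\quad\mathsf R_5=(4,49,36,48),\\
\mathsf T_1=(2,0,1,0),\quad\mathsf T_2=(6,0,4,0),\quad\mathsf T_3=(14,1,12,2),\quad
\mathsf T_4=(33,4,34,7),\quad\mathsf T_5^{(1)}=15 .
\end{gathered}
\end{equation}
We also need $\Sym^4\mathsf B=(4,0,5,1)$ and the following, where ``mixed'' is the cubic power of mixed symmetry:
\begin{equation}
\begin{array}{c|ccccc}
&\Sym^2&\Lambda^2&\Sym^3&\text{mixed}&\Lambda^3\\\hline
\mathsf A=(2,0,1,0)&(4,0,3,0)&(1,1,2,1)&(7,0,6,1)&(4,3,8,3)&(0,3,1,3)\\
\mathsf B=(1,0,1,0)&(2,0,2,0)&(0,1,1,1)&(3,0,3,1)&(1,2,4,2)&(0,2,0,2)
\end{array}
\label{powers}
\end{equation}

Expanding Eqs.~\eqref{Nseries} and \eqref{safeseries} to first order in $\tau$ or in $s$ gives
\begin{align}
\NN_{0,k}&=\mathsf R_k^{(0)}-\mathsf R_{k-1}^{(1)}+\mathsf R_{k-2}^{(1)}-\mathsf R_{k-3}^{(0)},&\NN'_{0,k}&=\NN_{0,k},\notag\\
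\NN_{1,k}&=\langle\mathsf R_k,\mathsf A\rangle-\NN_{0,k},&\NN'_{1,k}&=\langle\mathsf R_k,\mathsf B\rangle,\notag\\
\NN_{m,1}&=\langle\mathsf T_{m-1},(0,3,1,1)\rangle,&\NN'_{m,1}&=\langle\Sym^{m-1}\mathsf B,(0,2,1,1)\rangle .
\end{align}

For $(2,3)$ and $(3,3)$ we use Eq.~\eqref{explicit}. Two factors $Y$ have one relative momentum, which is odd under their exchange. At $k=3$, the structures even and odd in its spatial part are
\begin{equation}
\mathsf R_3+\mathsf R_1\otimes\Sym^2V=(0,9,4,6),\qquad
\mathsf R_2\otimes V+\Sym^3V=(0,7,3,4).
\label{twoY}
\end{equation}
Pairing them with $\Sym^2$ and $\Lambda^2$ gives $\NN_{2,3}=12+17$ and $\NN'_{2,3}=8+14$. With one relative frequency the pairing is interchanged, which contributes $23+9$ to $\NN_{3,3}$.

For three factors $Y$, the relative momenta carry the two-dimensional representation of the permutation group. The symmetric, mixed and antisymmetric structures are
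\begin{align}
\mathsf R_3+\mathsf R_1\otimes\Sym^2V+\Sym^3V&=(0,10,4,7),\notag\\
\mathsf R_2\otimes V+\mathsf R_1\otimes\Sym^2V+\Sym^3V+(0,1,1,0)&=(0,10,5,5),\notag\\
\mathsf R_1\otimes\Lambda^2V+\Sym^3V&=(1,2,1,1).
\label{threeY}
\end{align}
Pairing them with the last three columns of Eq.~\eqref{powers} gives $\NN_{3,3}=32+31+85+10=158$ and $\NN'_{3,3}=19+50+6=75$.

For the algebraic counts, $\NN^{\rm alg}_{0,k}=\mathsf R_k^{(0)}$ and $\NN^{\rm alg}_{m,1}=\mathsf T_m^{(1)}+\sum_{r\le m}\NN_{r,1}$. In the other cases we restore the total momentum in Eq.~\eqref{primary} by using $\hat{\mathsf R}_k=\sum_j\mathsf R_{k-j}\otimes\Sym^jV$. We have
\begin{equation}
\hat{\mathsf R}_1=(0,2,0,0),\quad\hat{\mathsf R}_2=(5,1,5,0),\quad\hat{\mathsf R}_3=(0,16,7,10),\quad
\hat{\mathsf R}_5^{(0)}=13,\quad\hat{\mathsf R}_5^{(2)}=96 .
\end{equation}
Then $\NN^{\rm alg}_{1,k}=\langle\hat{\mathsf R}_k,\mathsf A\rangle$. Replacing $\mathsf R_k$ by $\hat{\mathsf R}_k$ in Eqs.~\eqref{twoY} and \eqref{threeY} gives $\NN^{\rm alg}_{2,3}-\NN^{\rm alg}_{1,3}=58$ and $\NN^{\rm alg}_{3,3}-\NN^{\rm alg}_{2,3}=72+232$.

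\subsection{Independence of the listed monomials}
\label{app:five}

The four scalars of bigrade $(0,5)$ are those of row 1 of Table~\ref{tab:five}, together with $C^{ij}\D_ia_j$ and $a_i[\D a,\bm R]^i$. The last two are removed by the divergences of $C^{ij}a_j$ and $\epsilon^{kli}a_ia^j\,{}^3R_{lj}$. Since $\NN_{0,5}=2$, row 1 is a basis.

The other rows contain $29$ and $17$ monomials, so it suffices to show that their symbols are independent. Different rows differ in the number of $Y$'s or in the number of derivatives acting on them, and can be treated separately. The same holds for different choices of $\bm S$ or $\bm T$ and for different powers of $F$. We use the traceless test data
\begin{equation}
\bm K_1=\operatorname{diag}(0,1,-1),\quad\bm K_2=\operatorname{diag}(2,-1,-1),\quad
S_{23}=S_{32}=1,\quad p=(1,0,0),
\label{test}
\end{equation}
with all other $S_{ij}$ zero. They give $[\bm K_1,\bm K_2]=0$, $p\cdot\bm K_1[\bm S,\bm K_2]=0$ and $p\cdot\bm K_2[\bm S,\bm K_1]=-4$.

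In row 2, $\bm T$ is traceless, and the traceless parts of $\bm K^2$ and $K\bm K$ are independent.

In row 3, the four symbols without $F$ are, up to nonzero constants, the parts antisymmetric under $\bm K_1\leftrightarrow\bm K_2$ of
\begin{equation}
(\tr\bm S)\,p\cdot[\bm K_1,\bm K_2],\quad(\tr\bm K_1)\,p\cdot[\bm S,\bm K_2],\quad
p\cdot\bm S[\bm K_1,\bm K_2],\quad p\cdot\bm K_1[\bm S,\bm K_2].
\end{equation}
Only the fourth survives on the data \eqref{test}. Of the others, only the third survives for general traceless tensors. The first two are separated by their traces. The symbol with $F$ is nonzero.

In row 4, all symbols are nonzero, and only the first survives for $K=F=0$. In row 5 the symbols are proportional to $p^2\,p\cdot[\bm K_1,\bm K_2]$ and $\det(\bm K_1p,p,\bm K_2p)$. Both are nonzero, and only the first survives for transverse tensors.

In rows 6 and 7, no combination can be a total derivative of the product of the $Y$'s, because $\Sym^4\mathsf A$ and $\Sym^3\mathsf A$ contain no vector. Pointwise independence is therefore enough. For diagonal $\bm K$ and $\D_kK_{lm}=|\epsilon_{klm}|$, the curl vanishes. Only the monomial written with an explicit $\epsilon^{ijk}$ then survives in row 6, and it equals a Vandermonde determinant. The remaining monomials of both rows are independent because the unit matrix, $\bm K$ and $\bm K^2$ are generically independent.

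In row 8, first set $K=F=0$, which leaves $\{\bm K,\bm L\}$ and $\{\bm L,\bm K\}$. Take the three factors to be $\bm K_1,\bm K_2,\bm S$ of Eq.~\eqref{test}. For the four-momenta $(-\omega,-p)$, $(\omega,p)$, $(0,0)$, the symbol of $\{\bm K,\bm L\}$ vanishes and that of $\{\bm L,\bm K\}$ is $4\omega$. For $(\omega,0)$, $(-\omega,-p)$, $(0,p)$, the symbol of $\{\bm K,\bm L\}$ is $4\omega$. Neither monomial can therefore occur in a relation. Next take one factor to be $K$ or $F$ and the other two traceless. The two remaining symbols are proportional to
\begin{equation}
(\omega_1p_2-\omega_2p_1)\cdot[\bm K_1,\bm K_2],\qquad
(\omega_1+\omega_2)(p_2-p_1)\cdot[\bm K_1,\bm K_2],
\end{equation}
which are independent. Finally, the symbol of row 9 is a nonzero multiple of $\omega^2\,p\cdot[\bm K_1,\bm K_2]$.

\section{Functional variations and higher time derivatives}

We use the standard homotopy and self-adjointness arguments of the inverse variational problem \cite{AndersonDuchamp}. A dot denotes $\partial_t-\mathscr L_{\vec N}$. On one slice, $N$, $h_{ij}$ and their successive time derivatives are independent tensor fields. Integrating the first-variation formula along the path $N^\lambda$, $0\le\lambda\le1$, or along a rescaling of one of these time derivatives, produces only polynomial tensors with smooth coefficients.

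\subsection{Relations within the subset}
\label{app:relations}

Give the $r$th time derivative of $h_{ij}$ level $r$, and that of $N$ level $r+1$. A Lagrangian has no higher time derivatives exactly when all its fields have level at most one. Suppose that such a Lagrangian is a divergence,
\begin{equation}
N\sqrt h\,\mathcal L=(\sqrt h\,\Phi)^{\displaystyle\cdot}+\sqrt h\,\D_iJ^i .
\label{saferelation}
\end{equation}
Let $l\ge1$ be the highest level in $\Phi$. Take the spatial Euler derivative of Eq.~\eqref{saferelation} with respect to a field of level $l+1$. The result is that the spatial Euler derivative of $\sqrt h\,\Phi$ with respect to the corresponding field of level $l$ vanishes. We can therefore set the fields of level $l$ to zero, or $N$ to one, and change $\Phi$ only by a spatial divergence. This change is absorbed in $J^i$.

Repeating the step leaves a $\Phi$ that depends only on $t$ and $h_{ij}$. The other two terms of Eq.~\eqref{saferelation} then have level at most one, so the fields of higher level can be set to zero in $J^i$. Every relation is thus a sum of relations \eqref{trelation} and a spatial divergence within the subset.

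\subsection{Sufficiency of the condition on the field equations}
\label{app:criterion}

Let $\mathcal U$ satisfy Eq.~\eqref{criterion}. Varying the lapse at fixed $h_{ij}$ and $N^i$ gives, up to a polynomial divergence,
\begin{equation}
N\sqrt h\,\mathcal U=\big(N\sqrt h\,\mathcal U\big)\big|_{N=1}
+\int_0^1\dd\lambda\,N^\lambda\ln N\,E_0[N^\lambda,h].
\label{lapsehomotopy}
\end{equation}
The integral has no higher time derivatives, since $E_0$ has none. Subtracting it, we may assume that the action is independent of $N$.

The remaining block of $M$ is $M_2\partial_t^2+M_1\partial_t+M_0$. Its coefficients are spatial operators depending on $t$, $h$, $\dot h$ and $\ddot h$. Self-adjointness gives
\begin{equation}
M_2=M_2^\dagger,\qquad M_1+M_1^\dagger=2\dot M_2 .
\label{helmholtz}
\end{equation}
Since $M_1$ contains no third time derivative, $M_2$ is independent of $\ddot h$. The metric equation is thus $M_2\ddot h$ plus terms without $\ddot h$.

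For test tensors $x,y,z$, put $\theta(x,y;z)=\int\dd^3x\;x\cdot(\delta_{\dot h}M_2[z])\,y$. This is symmetric in $x$ and $y$. The terms linear in $\ddot h=y$ in Eq.~\eqref{helmholtz} give
\begin{equation}
\theta(x,y;z)+\theta(z,y;x)=2\,\theta(x,z;y).
\end{equation}
Subtracting the same relation with $x$ and $y$ exchanged shows that $\theta$ is totally symmetric. It follows that the density
\begin{equation}
-\int_0^1\dd\lambda\,(1-\lambda)\,\dot h\cdot M_2(t,h,\lambda\dot h)\,\dot h
\end{equation}
has velocity Hessian $-M_2$, and so reproduces the term $M_2\ddot h$ in the metric equation. It is polynomial, independent of $N$ at fixed $\dot h=2N\bm K$, and has no higher time derivatives. Subtracting it, we may assume that $M_2=0$.

Self-adjointness now gives $M_0-M_0^\dagger=\dot M_1$. The left-hand side contains no $\ddot h$, so $M_1$ is independent of $\dot h$. The metric equation is therefore affine in $\dot h$ and contains only terms with $m\le1$.

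Put the remaining Lagrangian in SCG normal form, fix $k$, and suppose that its leading part has $m\ge2$. By Appendix~\ref{app:null}, the flat Euler derivatives of this part with respect to $\nu$ and $\gamma_{ij}$ vanish. The Noether identity of Eq.~\eqref{gauge} then implies that $\partial_0$ annihilates the Euler derivative with respect to $\beta_i$. The latter is a polynomial of positive grade, so it vanishes too. This contradicts (P3).

The normal form thus has $m\le1$ and is at most linear in $\dot N$ and $\dot h_{ij}$. Its lapse equation vanishes, so Eq.~\eqref{lapsehomotopy} allows us to set $N=1$ in its density, which removes $\dot N$. No step has raised the grade. This completes the proof.

\end{document}
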